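# The Competitive Ratio of Online Bin Covering with Sublinear Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online bin covering, items arrive one at a time and must be placed in bins so that as many bins as possible receive a total size of at least 1. Without information about the future, the best competitive ratio is $1/2$. Boyar, Favrholdt, Kamali, and Larsen showed that $O(\log\log n)$ bits of advice give ratio $8/15$ and that $o(n)$ bits cannot give more than $15/16$. They asked what can be achieved with $O(\log n)$ bits.

We show that the answer is $\rho=(3-\sqrt2)/2\approx0.7929$. For every $\varepsilon>0$, there is a deterministic $(\rho-\varepsilon)$-competitive algorithm reading $O(\log n)$ bits, with no restriction on the item sizes, and every $(\rho+\varepsilon)$-competitive algorithm reads $\Omega(n)$ bits.

## 1 Introduction

In *bin covering*, items with sizes in $(0,1]$ are distributed into bins. A bin is *covered* if its items have total size at least 1, and the goal is to cover as many bins as possible. Offline, the problem has an asymptotic approximation scheme [11]. In the *online* version, each item must be placed before the next one is seen. Here, Dual-Next-Fit is $1/2$-competitive [2], and no deterministic algorithm does better [12].

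*Advice complexity* [5, 13] measures how much information about the future is needed to close such a gap. An oracle that knows the input writes bits on a tape, and the algorithm is charged for the bits it reads. Boyar, Favrholdt, Kamali, and Larsen [6] studied bin covering in this model. For inputs of length $n$, they proved that $o(\log\log n)$ bits do not help, that $O(\log\log n)$ bits give ratio $8/15$, and that any ratio above $15/16$ requires $\Omega(n)$ bits. They asked how far $8/15$ can be improved, and whether one can do better with $O(\log n)$ bits.

Brodnik, Nilsson, and Vujović improved $8/15$ to $135/242\approx0.558$ [9]. They also obtained ratio $2/3$ with $O(b+\log n)$ bits, where $b$ is the encoding length of an item size [8]. Their oracle writes down an exact size, so this advice is not bounded by any function of $n$. If all sizes come from a fixed finite set, their frequencies suffice for a ratio close to 1 [3].

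Our main contribution is to determine the best ratio for logarithmic advice, and to show that no sublinear amount of advice improves on it. Throughout the paper,
$$\rho=\frac{3-\sqrt2}{2}=0.792893\ldots\qquad\text{and}\qquad\lambda=1-\rho=0.207106\ldots$$

| Advice | Previous bounds on the best ratio | With this paper |
|---|---|---|
| $o(\log\log n)$ | $1/2$ | $1/2$ |
| $O(\log\log n)$ | $[135/242,\ 15/16]$ | $[135/242,\ \rho]$ |
| $O(\log n)$ | $[135/242,\ 15/16]$ | $\rho$ |
| $o(n)$ | $[135/242,\ 15/16]$ | $\rho$ |

The negative result builds on string guessing [4, 13]. We hide bits in item sizes by binary search, as in the binary separation problem of [7], which was also used in [1, 6]. As in Mikkelsen's bound for bin packing [15], the two kinds of wrong guesses have different costs, and a concentration argument handles the advice. We interleave two such guessing games, one played with tiny items and one with items of size almost 1.

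The algorithm starts from linear grouping [14], which was used with linear advice in [16]. With logarithmic advice, we cannot tell the algorithm the group of each item. However, it can narrow the group down to two candidates, and learn the right one a little later. The best response to this uncertainty is given by a linear program of constant size. Most of the paper is an analysis of the dual of that program.

## 2 Preliminaries

Item sizes are arbitrary reals in $(0,1]$. For an input $I$, we let $\mathrm{ALG}(I)$ and $\mathrm{OPT}(I)$ denote the number of bins covered by an algorithm and by an optimal offline solution.

**Definition 1.** A deterministic online algorithm is *$c$-competitive with $b(n)$ bits of advice* if there is a constant $\alpha$ such that, for every input $I$ of length at most $n$, there is an advice tape on which the algorithm reads at most $b(n)$ bits and achieves $\mathrm{ALG}(I)\ge c\cdot\mathrm{OPT}(I)-\alpha$.

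We write $x_+=\max\{x,0\}$ and $\|x\|=\min\{x,1-x\}$. The following inequality is used repeatedly.

**Lemma 2.** For $c,\sigma\ge0$ and $0\le E<x$,
$$\frac{cE}{x-E}\ \ge\ \sigma E-\left(\sqrt{\sigma x}-\sqrt c\right)_+^2 .$$

**Proof.** If $\sigma x\le c$, then $c/(x-E)\ge\sigma$. Otherwise, rearrange $cx/(x-E)+\sigma(x-E)\ge2\sqrt{c\sigma x}$. ∎

## 3 Interleaved String Guessing: A Family of Hard Inputs

Let $n$ be even and $p=\sqrt2-1$. Independently label each $i\in\{1,\dots,n\}$ *high* with probability $p$, and *low* otherwise. Let $e_1=2^n$. Let $e_{i+1}=e_i+2^{n-i}$ if $i$ is high, and $e_{i+1}=e_i-2^{n-i}$ if $i$ is low. Put $\delta_i=n^{-e_i}$. For odd $i$, item $i$ is a *supply* of size $\delta_i$. For even $i$, it is a *demand* of size $1-\delta_i$.

The size of item $i$ depends only on the labels of earlier items. The $e_i$ are distinct integers, all at least 2, and for $j>i$ we have $\delta_j<\delta_i$ exactly when $i$ is high. A bin with no demand is not covered, and a bin with two demands is covered. A bin with one demand is covered exactly when it contains a supply with a larger $\delta$.

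**Lemma 3.** With probability $1-o(1)$, $\mathrm{OPT}\ge n/2-o(n)$.

**Proof.** Split the input into blocks of length $2\lceil n^{2/3}\rceil$. Pair the high supplies of each block with the high demands of the next block, and its low demands with the low supplies of the next block. Every pair covers a bin. By Chernoff bounds, with probability $1-o(1)$ all these counts are within $\sqrt n$ of their expectations, and then only $o(n)$ items are unpaired. ∎

**Lemma 4.** A deterministic algorithm without advice covers at least $\rho n/2+\varepsilon n/4$ bins with probability at most $e^{-\varepsilon^2n/8}$.

**Proof.** Let $u=\sqrt2/4$ and $z=pu=(2-\sqrt2)/4$. Give each bin a value. A covered bin has value 1. An uncovered bin has value

- $1-z$ if it contains a low demand,
- $u$ if it contains a high demand,
- $u$ if it contains a high supply and no demand, and
- $0$ otherwise.

The bin chosen for an item is independent of that item's label, given the earlier labels.

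A supply placed in a bin of value 0 gains $pu=z$ in expectation. In an uncovered bin with a low demand it gains $z$, and elsewhere it gains nothing. A demand placed in a bin of value 0 does not cover it, and gains $pu+(1-p)(1-z)=1-u$ in expectation. Elsewhere it gains at most $1-u$.

Thus, the conditional expected gains sum to at most $(z+1-u)n/2=\rho n/2$. Every gain lies in $[0,1]$, so the Azuma–Hoeffding inequality gives the result. ∎

**Theorem 5.** For every $\varepsilon>0$, a $(\rho+\varepsilon)$-competitive algorithm reads $\Omega(n)$ bits of advice.

**Proof.** An algorithm reading at most $\varepsilon^2n/8$ bits behaves as one of at most $2^{\varepsilon^2n/8}$ algorithms without advice. By Lemmas 3 and 4 and a union bound, for large even $n$ there is an input with $\mathrm{OPT}\ge n/2-o(n)$ on which all of them cover fewer than $(\rho+\varepsilon/2)n/2$ bins. ∎

## 4 An Algorithm with Logarithmic Advice

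Fix a small $\varepsilon>0$. A *constant* may depend on $\varepsilon$, except that $O(\varepsilon)$ hides an absolute factor. Items of size 1 are placed alone, so assume that all sizes are below 1. Let $m=\mathrm{OPT}(I)$. By the additive term in Definition 1, we may assume that $m$ exceeds any given constant. Put
$$\ell=\lceil2/\varepsilon\rceil,\qquad C=16(\ell+1)/\varepsilon,\qquad B=\lceil C/\varepsilon\rceil,\qquad\eta=(8B)^{-B-3}.$$

### 4.1 Small Items

**Lemma 6.** With $O(\log n)$ bits of advice, the input can be converted online into a sequence of $N\le Cm+1$ *proper* items and any number of *junk* items, such that

1. every junk item is smaller than every proper item,
2. the proper items can cover $(1-\varepsilon)m-1$ bins offline, and
3. an online placement of the new sequence gives an online placement of the input, losing at most one covered bin.

**Proof.** If $n\le Cm$, let all items be proper. Otherwise, let $f(\theta)=\sum_x\min\{x/\theta,1\}$, summed over all item sizes, and choose $\theta_0$ with $f(\theta_0)=Cm$.

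The advice points to the first item with size in $[\theta_0/n,2\theta_0]$, and specifies a multiple $\theta\in[\theta_0,2\theta_0]$ of that size by an integer factor of at most $n$. If there is no such item, let $\theta=\theta_0$ and point to the end of the input. Note that $Cm/2\le f(\theta)\le Cm$.

Items of size at least $\theta$ are proper, and the others are called small. Small items before the pointer are junk, and their total size is below $\theta$. From the pointer on, the algorithm knows $\theta$. It collects consecutive small items into *bundles*, closing a bundle when its size reaches $\ell\theta$. A bundle counts as one proper item of size $\ell\theta$, arriving with its first member. Only the last bundle can be incomplete. Dual-Next-Fit shows that the input has total size at most $3m$, so $\theta\le6/C$ and $\ell\theta<1$.

It remains to prove the second claim. Take an optimal solution with all items in its $m$ bins, and dismantle the $\lceil\varepsilon m\rceil$ bins contributing most to $f=f(\theta)$. Let $S\theta$ be the total size of the small items in the other bins, so $S\le f$. Call a bundle, or a set of $\ell$ freed items of size at least $\theta$, a *unit*. At most $S/\ell+m$ units are needed to replace the small items in the remaining bins. At least $(S+\varepsilon f)/(\ell+1)-2$ units are available. The surplus is at least $\varepsilon f/(2\ell+2)-3m>0$. ∎

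The algorithm is not told which items are junk.

### 4.2 Types and the Reference Covering

Order the proper items by size, breaking ties by arrival. Let $H=\lceil4B/(\varepsilon\eta^3)\rceil$ and $\nu=\lfloor\varepsilon m/(H+1)\rfloor$. Split the order into *types* of $\nu$ consecutive items, where only the lowest type may have fewer. The number of types is bounded by a constant.

For a type $\gamma$, let $a_\gamma$ and $A_\gamma$ be its smallest and largest size, and let $w_\gamma=A_\gamma-a_\gamma$. An item $i$ has size $s_i$, and $a_i,A_i,w_i$ refer to its type.

**Lemma 7.** There are $(1-O(\varepsilon))m$ disjoint sets of proper items, called *reference bins*, each with between 2 and $B$ items and with the following properties.

- (R1) $\sum_ia_i\ge1$, and the sum of $A_i$ over all items except the smallest is below 1.
- (R2) $w_i\le\eta^3a_j$ for any two distinct items $i,j$ of the bin.
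- (R3) If the smallest item $i$ has $w_i>\eta a_i$, then $a_i/4+\sum_{j\ne i}a_j\ge1$.

**Proof.** Start from the covering in Lemma 6. Discard the $O(\varepsilon)m$ bins that have more than $B$ items or contain an item from the top $H+1$ types. For $1\le h\le H+1$, the *$h$-shift* replaces every item by the one $h\nu$ positions higher in the order. Shifted bins are disjoint and satisfy $\sum a_i\ge1$.

Fix a bin. After the $h$-shift, keep only its $k(h)$ largest items, where $k(h)\ge2$ is minimal subject to $\sum a_i\ge1$. As $k(h)$ is nonincreasing, it is constant on each of at most $B$ intervals. Consider one of them, starting at $h_0$. Let $z(h)$ and $y(h)$ be the $a$-values of the smallest and second smallest kept item. Let $S(h)<1$ be the sum of the $a$-values of all kept items except the smallest. These three functions are nondecreasing.

Since $A_\gamma\le a_{\gamma+1}$, properties (R1)–(R3) hold for $h$ if $h+1$ is in the same interval and

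- $S(h+1)-S(h)\le\eta^3z(h)$,
- $z(h+1)-z(h)\le\eta^3y(h)$, and
- $z(h+1)\le(1+\eta)z(h)$ or $z(h)\ge4z(h_0)$.

Over the interval, $S$ increases by less than $1-S(h_0)\le z(h_0)$, so the first condition fails at most $\eta^{-3}$ times. It follows that $z\le y\le2y(h_0)$, so the second fails at most $2\eta^{-3}$ times. The third fails at most $3/\eta+1$ times.

Hence, at most $4B\eta^{-3}\le\varepsilon H$ values $h\le H$ are bad for the bin. Choose an $h$ that is bad for at most an $\varepsilon$ fraction of the bins, and discard those bins. ∎

### 4.3 Windows and Classes

The oracle splits the sequence into $T$ consecutive *windows*, each with at most $\lceil N/T\rceil$ proper items. The constant $T$ is chosen later. The advice gives the length of each window and its number of items of each type. By sorting, the algorithm therefore learns the types of a window's items when that window ends.

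A window is *skipped* if some type occurs in it for the first time. Its items are dumped in a spare bin, and we discard the reference bins containing them. From now on, "window" means a window that is not skipped, except that "earlier items" include those in skipped windows.

For a type $\gamma$ seen before window $\tau$, let $\mu_\gamma(\tau)$ be its smallest size before $\tau$. A proper item of $\tau$ is a *bottom item* if it is below all proper items that arrived before $\tau$. It must have the lowest type seen so far.

**Definition 8.** The *signature* of a bottom item is a special symbol together with its type. The signature of any other proper item in window $\tau$ records

- the set of types seen before $\tau$,
- the types of its predecessor and successor (if any) in the size order, among the proper items that arrived before $\tau$, and
- the result of comparing its size with each of
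$$\tfrac12,\qquad\eta\|\mu_\gamma(\tau)\|,\qquad2\|\mu_\gamma(\tau)\|,\qquad\mu_{\gamma'}(\tau)\pm\eta\|\mu_\gamma(\tau)\|,$$
for all types $\gamma,\gamma'$ seen before $\tau$.

A *class* is the set of all proper items with a given window and a given signature.

The algorithm can compute the signature of an item other than a bottom item on arrival. Such an item has the type of its predecessor or of its successor. Hence, a class contains at most two types.

Bottom items may be indistinguishable from junk, so they are handled as follows. The advice gives their number, $d$, in the window. At the start of the window, the algorithm assigns $d$ placeholders to bins. Among the window's items that lie below all earlier proper items, it keeps the $d$ largest seen so far in these bins, one per placeholder. An item entering the top $d$ goes into the bin of the item it displaces, and other items are dumped. At the end of the window, each placeholder holds a bottom item. Since extra items in a bin do no harm, we may assume that the algorithm sees exactly the proper items, each with its signature.

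### 4.4 The Linear Program

**Definition 9.** The *letter* of a proper item is the pair of its signature and its type. A *word* is a sequence of at most $3B$ letters. It is *covering* if every sequence of items with these letters, taken from strictly increasing windows, has total size at least 1.

The number $M$ of words is bounded by a constant that does not depend on $T$. We define a linear program that maintains a fractional stock of bins for each nonempty word. All stocks are initially zero, and the empty word is in unlimited supply. In each window, the following operations may be applied to any nonnegative amounts.

- **Place.** Use an amount $f(K,W)$ of a class $K$ of this window on a word $W$ of length below $3B$. That amount leaves the stock of $W$. It enters the stocks of the words $WL$, in proportion to the frequencies of the letters $L$ in $K$.
- **Forget.** Move stock from $WL$ to $W$.
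- **Cash.** Remove stock from a covering word.

The constraints are that $\sum_Wf(K,W)\le|K|$ and that all stocks are nonnegative at the end of each window. Let $\mathrm{LP}$ be the maximum total amount cashed.

**Lemma 10.** With $O(\log n)$ bits of advice, a deterministic online algorithm covers at least $\mathrm{LP}-M\lceil N/T\rceil-O(\sqrt N)$ bins.

**Proof.** Fix an optimal solution and a prime $P\in(n,2n]$. For each class $K$, assign to the words $W$ disjoint intervals of $\mathbb Z_P$, of lengths $\lfloor Pf(K,W)/|K|\rfloor$. The $i$th proper item or placeholder is assigned to the word whose interval contains $\alpha i+\beta\bmod P$. If there is no such word, it is dumped.

For uniform $\alpha,\beta$, these values are pairwise independent [10]. Thus, for each class, type, and word, the number of assigned items has variance at most $N$, and its expectation is within 1 of the amount in the program. The oracle chooses $\alpha,\beta$ so that the sum of all absolute deviations is $O(\sqrt N)$. Amounts that are forgotten or cashed are rounded down. Then every stock deviates from the program by at most some $\Delta=O(\sqrt N)$ at the end of every window.

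The algorithm labels bins with words. For each nonempty word, it starts with $\lceil N/T\rceil+\Delta$ empty *phantom* bins carrying that label. An item assigned to $W$ is placed in a bin labeled $W$ that has not yet been used in the current window. The phantom bins guarantee that one exists. At the end of the window, the algorithm appends the letters, which it now knows. It then forgets and cashes, in order of decreasing word length.

A cashed bin that is not a phantom contains items from strictly increasing windows that spell a covering word, so it is covered. The advice consists of a constant number of $O(\log n)$-bit integers. ∎

Choose $T$ so large that $M\lceil N/T\rceil$ and the number of proper items in skipped windows are both at most $\varepsilon m$. It remains to prove that $\mathrm{LP}$ is at least $\rho$ times the number of reference bins.

## 5 A Template for Bounding Prices

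### 5.1 Prices and Plans

By duality, there are *prices* $\pi(K)\ge0$ with $\sum_K|K|\pi(K)=\mathrm{LP}$, and *values* $V_\tau(W)\ge0$ with the following properties. Values are nonincreasing in $\tau$, since $V_\tau(W)$ is the sum of the multipliers of the stock constraints for $W$ from window $\tau$ on. The empty word has value 0, covering words have value at least 1, and $V_\tau(WL)\ge V_\tau(W)$. Finally, for each class $K$ of window $\tau$,
$$\pi(K)\ \ge\ \mathbb E\,[V_\tau(WL)]-V_\tau(W),\tag{1}$$
where $L$ is the letter of a uniformly random item of $K$.

The highest type in a class is its *upper* type, and the other one, if present, is its *lower* type. Let $i$ be a *reference item*, that is, an item of a reference bin. Its price $x_i$ is the price of its class. A *copy* of $i$ is an item from any window with the same signature. The copy is *good* if its type is at least that of $i$, and then its size is at least $a_i$. Let $p_i$ be the fraction of good copies in the class of $i$, and put $q_i=1-p_i$ and $r_i=q_i/p_i$. For a lower item, $q_i=0$.

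A *plan* extends a word by a sequence of adaptively chosen purchases, in nondecreasing window order. To *buy* $i$ is to pay $x_i$ and append the letter of a random item of its class. To *insist* on $i$ is to pay $x_i/p_i$ and append the letter of a random good copy in its class. When we list the purchases of a plan, they are to be made in order of arrival. All our plans use at most $3B$ letters.

**Lemma 11.** If a plan starts from $W$ in window $\tau$ and always ends with a covering word, then its expected payment is at least $1-V_\tau(W)$.

**Proof.** By (1), buying increases the value by at most the payment, in expectation. The same holds for insisting, since the omitted outcomes contribute nonnegatively to (1). Moving to a later window does not increase the value. ∎

### 5.2 Sizes of Copies

**Definition 12.** A type $\gamma$ is *narrow* if $w_\gamma\le\eta\min\{a_\gamma,1-A_\gamma\}$. A reference item is *ordinary* if its class contains an item of a narrow type.

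**Lemma 13.** A reference item $i$ that is not ordinary is one of the following.

- A *supply*: $A_i\le2\eta^2a_j$ for every other item $j$ of its bin, and $a_i/4+\sum_{j\ne i}a_j\ge1$.
- A *demand*: its bin has just one other item $j$, and $1-a_i\le2\eta^2a_j$.

No class contains both a supply and a demand.

**Proof.** By (R2), $\min\{a_i,1-A_i\}<w_i/\eta\le\eta^2a_j$ for all $j\ne i$. If the minimum is $a_i$, then $i$ is the smallest item, and (R3) applies. Otherwise, $1-a_i\le2\eta^2a_j$. The $a$-values of the two largest items then sum to at least 1, so (R1) excludes a third item. The comparison with $1/2$ separates the two cases. ∎

A reference bin is *special* if it has two items, at least one of which is a supply or a demand. Otherwise it is *general*. In a general bin, all items are ordinary except for at most one supply.

**Lemma 14.** Let $i$ and $j$ be reference items.

- (i) If $a_i\ge1/2$, then all copies of $i$ have size at least $1/2$, and $x_i\ge1/2$.
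- (ii) Let $j$ be ordinary, and let $\gamma$ be a narrow type in its class. The sizes of all copies of $j$, and all numbers $\mu_\gamma(\tau)$, are within $4\eta\|s_j\|$ of $s_j$.
- (iii) If $j$ is ordinary, $i$ is in the same or a later window, and $w_i\le\eta\|s_j\|/2$, then all copies of $i$ have size at least $a_i-2\eta\|s_j\|$.
- (iv) Let $j$ be a supply of type $\gamma$ arriving before $i$ in the same bin. A copy of $i$ from window $\tau$ has size at least $a_i-\eta\mu_\gamma(\tau)$. Here, $\mu_\gamma(\tau)$ is at most $A_j$, and at most the size of any good copy of $j$ from an earlier window.
- (v) Let $\{j,i\}$ be special, with $j$ arriving first. A copy of $j$ and any copy of $i$ from a later window cover a bin, provided that $j$ is ordinary or the copy of $j$ is good.

**Proof.** All copies of a bottom item have its type, which gives the bounds on their sizes used below directly. For other items, we use the comparisons in the signature.

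**Towards (i):** Use the comparison with $1/2$, and the plan that buys $i$ twice.

**Towards (ii):** Let $d=\min\{a_\gamma,1-A_\gamma\}$, so that $d\le\|\mu_\gamma(\tau)\|\le(1+\eta)d$ for all $\tau$. An item of type $\gamma$ is within $w_\gamma\le\eta\|\mu_\gamma(\tau)\|$ of $\mu_\gamma(\tau)$. Its signature records this, so every copy of $j$ is within $\eta(1+\eta)d$ of $[a_\gamma,A_\gamma]$. The claim follows from $w_\gamma\le\eta d$ and $\|s_j\|\ge(1-\eta)d$.

**Towards (iii):** Let $\gamma$ be as in (ii), let $\gamma'$ be the type of $i$, and let $\tau$ be the window of $i$. By (ii), $w_i\le\eta\|\mu_\gamma(\tau)\|$, so $s_i\ge\mu_{\gamma'}(\tau)-\eta\|\mu_\gamma(\tau)\|$. Every copy of $i$ satisfies this inequality in its own window.

**Towards (iv):** The same argument applies, since $w_i\le\eta^3a_j\le\eta\mu_\gamma(\tau)$. The last statement follows from the definition of $\mu_\gamma$.

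**Towards (v):** If $j$ is a supply, use (iv) and $a_i+a_j/4\ge1$.

If $j$ is a demand of type $\gamma$, then $s_i\ge2(1-a_j)\ge2\|\mu_\gamma(\tau)\|$. Hence, a copy of $i$ from window $\tau'$ has size at least $2(1-\mu_\gamma(\tau'))$, while an earlier good copy of $j$ has size at least $\mu_\gamma(\tau')$.

Let $j$ be ordinary and $i$ a demand. If $a_j\ge1/2$, use (i). Otherwise, $\|s_j\|\ge a_j/2$, and by (ii) and (iii) the two copies have total size at least $(1-4\eta)s_j+1-2\eta^2s_j-2\eta s_j\ge1$.

Finally, let $j$ be ordinary and $i$ a supply. Then $s_i\ge4(1-s_j)\ge2\|\mu_\gamma(\tau)\|$, with $\gamma$ as in (ii). Copies of $i$ therefore have size at least $2(1-4\eta)(1-s_j)$, while copies of $j$ fall short of 1 by at most $(1+4\eta)(1-s_j)$. ∎

### 5.3 Main and Minor Items

Number the items of a general bin in decreasing order of size, $s_1\ge s_2\ge\cdots$. Let $k\ge2$ be the least index with $s_{k+1}\le s_k/(8B)$, or the number of items if there is no such index. Items $1,\dots,k$ are *main* and the others are *minor*. A supply is always minor. Define
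$$D=1-\sum_{i\le k}x_i\qquad\text{and}\qquad U=\min_{i\le k}x_i .$$
Every item of the bin has $\|s_i\|\le Bs_2$, since $1-s_1\le Bs_2$. Moreover, $s_k\ge(8B)^{-B}s_2$, so
$$4B\eta\|s_i\|\le s_k/8.\tag{2}$$

**Lemma 15.** One copy of each main item, together with an extra copy of any main item, covers a bin. Consequently, $D\le U$ and $D\le1/(k+1)$.

**Proof.** The minor items have total size at most $s_k/8$. By (2) and Lemma 14(ii), replacing the main items by copies loses at most $s_k/8$. The extra copy has size at least $s_k/2$. Lemma 11 now gives $D\le U$, and $kU\le1-D$. ∎

## 6 Distributing the Prices

We give each reference item a nonnegative *credit*. In this section, we show that the credits sum to at most $\mathrm{LP}$. In Section 7, we show that each reference bin receives at least $\rho$.

### 6.1 Three Functions

For $u,z\in[0,1/2]$, let
$$h(u)=\max\left\{0.055,\ \sqrt2\left(u-\tfrac14\right)^2+\tfrac3{16}(3\sqrt2-4)\right\},$$
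$$g(u)=(u-h(u))_+,\qquad G(z)=\sqrt2z^2+\left(\tfrac32-\sqrt2\right)z.$$

**Lemma 16.** For $0\le z\le u\le1/2$, the following hold.

- (i) $0.12u\le h(u)\le0.134$, $\ g(u)\le\rho/2=G(1/2)$, and $\max\{z-0.148,\ 0.314z-0.0093\}\le G(z)\le0.8z$.
- (ii) $z\,h(u)\ge(u-z)G(z)$.
- (iii) $\sqrt{0.9u}-\sqrt{h(u)}\le\sqrt{0.107}$.
- (iv) $(u-z)g(u)+(1-2u)G(z)\ge(u-\lambda)(1-u-z)$.

**Proof.** The bounds in (i) are inequalities of degree at most two in one variable. For the rest, let $d=u-\sqrt2/4$, $\ e=z-(2-\sqrt2)/4$, and
$$h_\alpha(u)=\tfrac{3\sqrt2}4-1+\left(1-\tfrac1{\sqrt2}\right)d+\alpha d^2 .$$
Then $h=\max\{0.055,h_{\sqrt2}\}$. The minimum of $h_{3.8}$ exceeds $0.05501$, so $h\le h_{3.8}$.

**Towards (ii):** The maximum over real $z$ of $(u-z)(\sqrt2z+\frac32-\sqrt2)$ is $h_{\sqrt2/4}(u)\le h(u)$.

**Towards (iii):** The function $(\sqrt{0.9u}-\sqrt{0.107})_+^2$ is nondecreasing and convex. It is below $0.055$ at $u=0.35$ and below $0.1182$ at $u=0.5$. On $[0.35,0.5]$, it is therefore below $0.055+0.423(u-0.35)$. With $w=u-1/4$, the function $h_{\sqrt2}$ exceeds this line by at least $\sqrt2w^2-0.423w+0.0327>0$.

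**Towards (iv):** Replace $g(u)$ by $u-h_\alpha(u)$. The left side minus the right side then expands to
$$\left(1+\tfrac1{\sqrt2}-\alpha(u-z)\right)d^2-\tfrac1{\sqrt2}\,de+\sqrt2(1-2u)e^2 .$$
This is nonnegative if the coefficients of $d^2$ and $e^2$ are positive and their product is at least $1/8$. For $u\le\sqrt2/4$, take $\alpha=3.8$; the coefficients are at least $0.36$ and $0.41$. For $\sqrt2/4\le u\le0.455$, we have $h=h_{\sqrt2}$, and the coefficients are at least $1$ and $0.127$. For $u\ge0.455$, the difference equals
$$(u-z)\bigl(\lambda-h(u)-(1-2u)\bigr)+(1-2u)\bigl(\lambda-z+G(z)\bigr).$$
Both terms are nonnegative, by $h(u)+1-2u\le0.195$ and by (i). ∎

### 6.2 Credits

Lower items will pay for the risk faced by upper items of the same class. For ordinary items, the payment is
$$t(x)=\begin{cases}0.06x,&0\le x\le0.25,\\0.3x-0.06,&0.25\le x\le0.3,\\0.1x,&0.3\le x<0.5,\\0.059,&x\ge0.5.\end{cases}$$
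A reference item is *first* if it arrives before the other items of its bin.

**Definition 17.** Credits are assigned as follows.

*An ordinary item $i$* receives $x_i-t(x_i)$ if it is lower, and $x_i+r_it(x_i)$ if it is upper.

*A demand $i$* in a bin $\{i,j\}$ receives $\rho-G(\min\{x_j,1/2\})$ if it is first, and $\rho-g((1-x_i)_+)$ otherwise.

*A supply*, in a class with price $z$ and upper fraction $p$, receives

- $g(v)$ if it is first, where its *worth* is $v=(1-X)_+$ and $X$ is the total price of the other items of its bin;
- $z$ if it is upper, not first, and in a special bin;
- $\max\{v/2,\ 0.9v-0.107\}$ if it is upper, not first, and in a general bin, where its *worth* is $v=\min\{z/p,1/3\}$;
- $\min\{z,\ (z-pc^+)/(1-p)\}$ if it is lower and not first, where $c^+$ is the largest credit of an upper item in its class.

Items outside the reference bins receive 0.

By Lemmas 14(i) and 15, all arguments of $g$ are at most $1/2$. Every ordinary item receives at least $x_i-t(x_i)\ge0.882x_i$. We call its credit in excess of $x_i-t(x_i)$ its *bonus*. Since $1/(1-q)\ge4q$,
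$$\text{the bonus of } i \text{ is at least } 4q_it(x_i)\ge0.236\,q_ix_i\qquad\text{if }x_i\le1.\tag{3}$$
Moreover, $0.1/q+0.06/(1-q)\ge(\sqrt{0.1}+\sqrt{0.06})^2>0.314$ for $0<q<1$, so
$$\text{the credit of } i \text{ is at least } 0.9x_i+0.314\,q_ix_i\qquad\text{if }x_i<1/2.\tag{4}$$

**Lemma 18.** The total credit in a class $K$ is at most $|K|\pi(K)$.

**Proof.** Let $p$ be the upper fraction and $q=1-p$. It suffices to show that $pc^++qc^-\le\pi(K)$, where $c^+$ and $c^-$ are the largest upper and lower credits. For ordinary items, this holds by definition. Let $V^+$ and $V^-$ be the values, in the window of $K$, of the one-letter words of its upper and lower items. By (1),
$$pV^++qV^-\le\pi(K).\tag{5}$$

**Demands.** Let $\pi=\pi(K)$ and $u=(1-\pi)_+$. By Lemma 16(i), $\rho-g(u)\le\pi$ and $\rho-G(z)\le1-z$. Consider a first demand whose partner has price $z$. By Lemmas 11 and 14(v), its letter has value at least $1-z$. If it is lower, then also $\pi+z\ge1$. Hence, $c^-\le\pi$.

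We may thus assume that $c^+>\pi$. Then $c^+=\rho-G(z)\le V^+$ belongs to a first demand whose partner has price $z<u$. If $c^-$ belongs to a first demand whose partner has price at most $1/2$, then $c^-\le V^-$, and (5) applies. Otherwise, $c^-\le\rho-g(u)$.

Consider the plan that buys the upper demand, and then buys its partner if the copy is good and a second copy if it is not. It gives $\pi+pz+q\pi\ge1$, that is, $q\ge(u-z)/(1-u-z)$. The quantity $p(\rho-G(z))+q(\rho-g(u))$ decreases with $q$. At this lower bound for $q$, it is at most $1-u=\pi$ by Lemma 16(iv).

**Supplies.** Let $z=\pi(K)$. By Lemmas 13 and 14(iv), a good copy of a first supply, followed by any copies of the other items of its bin, covers a bin. Hence, the letter of a first supply has value at least its worth. If that supply is lower, then its worth is also at most $z$, so its credit is at most $(z-0.055)_+$.

Thus, $c^-\le z$, and we may assume that $c^+>z$. Then $c^+=v-\delta$, where $v>z$ is the worth of the corresponding item. We have $pv\le z$, by (5) or by definition. The function $(z-pc^+)/(1-p)$ decreases with $p$, so
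$$\frac{z-pc^+}{1-p}\ \ge\ \frac{\delta z}{v-z}.\tag{6}$$
If the upper item is first, then $\delta=h(v)$. Otherwise, $v\le1/3$ and $\delta\ge0.42v$, and Lemma 2 with $\sigma=1$ gives
$$\frac{\delta z}{v-z}\ \ge\ \max\{0.42z,\ z-0.042\}.\tag{7}$$

For a lower supply that is not first, the required inequality holds by definition. For one that is first, it follows from (5) if the upper item is also first, and from (6) and (7) otherwise. ∎

### 6.3 The Credit of a Supply

For a general bin and $0\le E\le U$, define
$$\Gamma(E)=E\cdot\min\left\{\kappa(E),\ \frac{0.055}{U-E}\right\},\qquad\kappa(E)=\begin{cases}0.42,&E<0.1,\\0.5,&E\ge0.1.\end{cases}$$
Here and below, a positive number divided by zero is $\infty$.

**Lemma 19.** Let $i$ be a supply that is not first, with credit $c$.

- (i) If its bin is special, then $c\ge G(\min\{x_i,1/2\})$.
- (ii) If its bin is general and $0\le E\le\min\{x_i/p_i,1/3\}$, then
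$$c\ge\max\{0.11E,\ 0.314E-0.0093,\ 0.9E-0.107\}.$$
If also $E\le U$, then $c\ge\Gamma(E)$.

**Proof.** The claims are immediate if $i$ is upper or $c=x_i$. Otherwise, $c$ is at least the right side of (6), for $z=x_i$ and some upper item $j$ of worth $v>z$.

If $j$ is not first, then $z<1/3$, and (7) implies all the claims. If $j$ is first, then $c\ge zh(v)/(v-z)\ge0.11z$. Lemma 16(ii) gives $c\ge G(z)$, and Lemmas 2 and 16(iii) give $c\ge0.9z-0.107$. To obtain $c\ge\Gamma(E)$, it remains to show that $v\le U$, where $U$ refers to the bin of $i$.

Let $l$ be the first item in the bin of $i$. It is ordinary; let $\gamma$ be a narrow type in its class, and put $\theta=\|s_l\|$. The bin has a third item, whose $a$-value is below $1-s_l$ by (R1). Hence, $s_i\le2\eta^2\theta\le\eta\|\mu_\gamma(\tau)\|$ in the window $\tau$ of $i$. As $j$ is in the same class, $s_j\le2\eta\theta$.

By (R2), Lemma 14(iii) now applies to $l$ and each item other than $j$ in the bin of $j$. Any copies of these items have total size at least $1-2B\eta\theta$. By (2), adding a copy of any main item from the bin of $i$ covers a bin. Lemma 11 gives $v\le U$. ∎

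## 7 The Credit of a Reference Bin

### 7.1 Special Bins

**Lemma 20.** Every special bin receives at least $\rho$.

**Proof.** We go through the possible orders of arrival, using Lemma 16(i).

*A supply is first.* If the second item is a demand, the credits are $g(v)$ and $\rho-g(v)$. If it is ordinary with price $x\ge1/2$, they sum to at least $v+x-0.134-0.059\ge0.807$.

*A demand is first.* We need the second item, of price $x$, to receive at least $G(\min\{x,1/2\})$. A supply does so by Lemma 19(i). An ordinary item receives at least $0.882x$, and a demand receives at least $\rho/2$.

*An ordinary item of price $x$ is first.* By Lemma 14(v), the two prices sum to at least 1. If the second item is a demand, it receives $\rho-g(u)$ with $u\le x$, and $g(u)\le0.88u$. If it is a supply, then $x\ge1/2$. With $z=(1-x)_+$, the credits sum to at least $1-z-0.059+G(z)\ge0.793$. ∎

### 7.2 General Bins

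Fix a general bin. Let $X$ be the total price of its ordinary items and $Y$ the total price of its ordinary minor items, so that $1-X=D-Y$.

**Lemma 21.** The bin receives at least $\rho$ in each of the following cases.

- (i) $X\ge0.9$.
- (ii) Its first item is a supply.
- (iii) $X\ge5/6$, and all its ordinary items have price below $1/2$.

**Proof.** **Towards (i):** We have $0.882\cdot0.9>\rho$.

**Towards (ii):** By (i), assume that the worth $v=1-X$ is in $[0.1,1/3]$. There, $h(v)\le0.078$, so the credit is at least $v-0.078+0.882(1-v)>0.8$.

**Towards (iii):** Assume that (i) and (ii) do not apply. Buy each ordinary item, buy it again if the copy is not good, and insist on the supply. This plan gives $1-X\le b_0+\sum q_ix_i$, where the sum is over ordinary items and $b_0$ is the payment for the supply (0 if there is none). By (4) and Lemma 19(ii), the credit is at least $0.9X+0.314(1-X)-0.0093>0.793$. ∎

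From now on, assume that $X<0.9$ and that the first item is ordinary. Then $D>0.1$ and $Y<1/3$. A main item is *early* if it arrives before all minor items, and *late* otherwise. Let $c$ be the sum of the credits of the minor items and the bonuses of the late main items.

**Lemma 22.** There is a number $b\ge0$ with the following properties.

- (i) Given good copies of the early main items, a plan can complete a covering word with expected payment $b$ plus the prices of the late main items.
- (ii) $c\ge\Gamma(E)$ for all $0\le E\le\min\{b,1/3,U\}$.
- (iii) If there is an ordinary minor item, then $b=Y+Z$ with $0\le Z\le Y$, and $c\ge0.9Y+0.11Z$.

**Proof.** Let $b_0$ be as above. If there is no ordinary minor item, let $b=b_0$. Insist on the supply, if there is one, and buy the late main items. The word is covering by Lemmas 13 and 14(iv), and (ii) follows from Lemma 19.

Otherwise, let $F$ be the total size of the ordinary minor items. By Lemma 14(iii) and (iv), copies of a late main item $i$ have size at least $a_i-2\eta F$. The supply has size at most $2\eta^2F$. We consider two plans.

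The first buys each late main item once and each ordinary minor item twice, and omits the supply. It covers because $2(1-4\eta)F\ge F+2\eta^2F+2B\eta F$. The second treats the remaining items as in the proof of Lemma 21(iii). The cheaper plan gives (i) with
$$Z=\min\Bigl\{Y,\ b_0+\sum q_ix_i\Bigr\},$$
where the sum is over the late main items and the ordinary minor items. By (3) and Lemma 19(ii), $c\ge0.9Y+0.11Z$. As $Z\le Y$, this is at least $b/2$, which gives (ii). ∎

Now consider the following plan. Buy the early main items. At the first copy that is not good, buy that item again, buy the remaining main items, and stop; this covers by Lemma 15. If all the copies are good, continue as in Lemma 22.

The expected payment is $1-D+E$, where $E$ is computed as follows. Start with $E=b$, and apply $E\leftarrow p_iE+q_ix_i$ for each early main item, in reverse order of arrival. By Lemma 11, the final $E$ is at least $D$.

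Truncate this sequence at $D$: start from $E_0=\min\{b,D\}$, and take the minimum with $D$ after each step. Since all $x_i\ge D$, the truncated sequence is nondecreasing and ends at $D$. Call a main item *active* if its step is a strict increase. An active item is upper. If it has price $x$ and raises $E$ to $E'$, then $x>E'$, and its increase $\Delta=E'-E$ satisfies
$$\Delta\le qx\qquad\text{and}\qquad r\ge\frac{\Delta}{x-E'}\ge\frac\Delta{x-\Delta}.\tag{8}$$
Let $\Phi$ be 1 minus the credit of the bin. We must show that $\Phi\le\lambda$, and we have
$$\Phi\ \le\ D-c+\sum_{\text{inactive main}}t(x_i)-\sum_{\text{active}}r_it(x_i).\tag{9}$$

### 7.3 Bins with an Expensive Main Item

**Lemma 23.** If a main item has price $y\ge1/2$, then $\Phi\le\lambda$.

**Proof.** The other main items have total price at most $1/2-D$, and each has price at least $D$.

Suppose that $k\ge3$. Then $D\le1/6$ and $U<0.2$, so $c\ge0.236E_0$. By (3) and (8),
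$$\Phi\le0.764D+0.059+\sum t(x_i),$$
summed over the other main items. If $D\le1/8$, the sum is at most $0.1(1/2-D)$, so $\Phi\le0.192$. If $D\ge1/8$, each of these prices is at most $1/4$. The sum is then at most $0.06(1/2-D)$, so $\Phi<0.2064$.

Now let $k=2$, and let the *cheap* main item have price $x=U\in[D,1/2-D]$. There are four cases.

**Case 1: no item is active.** Then $E_0=D>0.1$ and $\Phi\le D-\Gamma(D)+0.059+t(x)$. If $\Gamma(D)=D/2$, use $t(x)\le0.3(1/2-D)-0.06$ to get $\Phi\le0.199$. Otherwise, by Lemma 2,
$$\Phi\le0.109+0.9D-\frac{0.055D}{1/2-2D}\le0.109+\tfrac12\left(\sqrt{0.45}-\sqrt{0.055}\right)^2<0.205.$$

**Case 2: the expensive item makes the increase that reaches $D$.** Let $\sigma=0.059/(y-D)$. As $y-D\ge\max\{x,1/4\}$, we have $\sigma\le0.236$ and $\sigma x\le0.059$. Lemma 2 gives $c\ge\sigma E_0-0.0001$. If the cheap item is active, then by (3) and (8) its bonus is at least $\sigma$ times its increase. Hence,
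$$\Phi\le D+t(x)-\frac{0.059D}{1-2D-x}+0.0001.$$
With $w=1-2D-x\ge1/4$, the derivative of the right side with respect to $D$ is $1-0.059(w+2D)/w^2>0$. We may therefore set $D=\min\{x,1/2-x\}$.

For $x\le1/4$, the first three terms become $1.06x-0.059x/(1-3x)$, which is increasing. For $x\ge1/4$, they are at most $0.499-0.7x-0.0295/x$, which is decreasing. Both expressions equal $0.206$ at $x=1/4$, so $\Phi\le0.2061$.

**Case 3: both items are active, and the cheap one reaches $D$.** By (9), we may assume that $D>0.2$. Then $x<0.3$ and $t(x)\ge0.3(x-D)$. Apply Lemma 2 with $\sigma=1/4$ to $c$ and to the expensive item. Using $1/2\le y\le1-2D$, we get
$$\Phi\le\tfrac34D+0.0016+\left(\sqrt{y/4}-\sqrt{0.059}\right)^2\le\tfrac34D+\tfrac y4-0.111\le\tfrac D4+0.139<0.202.$$

**Case 4: only the cheap item is active.** Write $t=t(x)$ and $E=E_0$. As $\lambda-0.059>0.148$, it suffices to prove that
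$$D-c-\frac{t(D-E)}{x-D}\le0.148.\tag{10}$$
We may assume that $D>0.148$. First replace $c$ by $0.055E/(x-E)$. The left side of (10) becomes
$$x+0.055+t-\left[\frac{0.055x}{x-E}+\frac{t(x-E)}{x-D}+(x-D)\right]\le x+0.055+t-3(0.055\,tx)^{1/3}.$$
This bound is convex in $x$ wherever $t$ is affine. At $x=0$, $0.25$, and $0.3$, it is at most $0.055$, $0.143$, and $0.1477$, respectively. This handles $x\le0.3$.

For $x\ge0.3$, we have $D\le0.2$, $\ t\ge0.03$, and $x/(x-D)\ge R$, where $R=(1-2D)/(1-4D)$. By the AM–GM inequality, the two subtracted terms in (10) sum to at least $\sqrt{0.0066R}-0.085$. This is at least $D-0.148$, because
$$(D-0.063)^2(1-4D)\le\tfrac14(0.748/3)^3<0.0039<0.0066(1-2D).$$

Finally, replace $c$ by $0.42E$ instead. The left side of (10) is then affine in $E\in[0,D]$. The case $E=0$ was just handled, and $E=D$ gives $0.58D\le0.145$. Since $c$ is at least one of the two replacements, (10) holds. ∎

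### 7.4 Bins with at Least Three Main Items

**Lemma 24.** If $k\ge3$ and all main items have price below $1/2$, then $\Phi\le\lambda$.

**Proof.** By Lemma 21(iii), assume that $D>1/6$. Then $D\le1/4$, $\ U\le5/18$, and each main price is at most $1-3D$.

We follow the sequence from $E_0$ to $D$ while maintaining a sum $R$. Initially $R=c$, and each active item adds $0.1x+r\,t(x)$. We claim that, at every level $E$ of the sequence,
$$\text{(a)}\ \ R\ge0.308E-0.0034\qquad\text{and}\qquad\text{(b)}\ \ R\ge0.9E-0.1071.$$
At $E=D$, (b) shows that the credit of the bin is at least $0.9(1-D)+R\ge0.7929>\rho$.

Claim (a) holds initially by Lemmas 2 and 22(ii), and it is preserved by (4) and (8). It implies (b) for $E\le0.175$. If $E_0>0.175$, then (b) holds initially, since $E_0/2\ge0.9E_0-0.1$ and, by Lemma 2, $0.055E_0/(U-E_0)\ge0.9E_0-0.071$.

Consider a step to a level $E'>0.175$ by an item of price $x$, and define
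$$\psi(E)=0.1x+\frac{t(x)(E'-E)}{x-E'}-0.9(E'-E).$$
If the step starts at $E\ge0.175$, then (b) is preserved provided that $\psi(E)\ge0$. If it starts at $E\le0.175$, then by (a) we need $\psi(E)\ge0.592E-0.1037$. As $\psi$ is affine and $\psi(E')\ge0$, it suffices to show that
$$\psi(0)\ge-0.1037\qquad\text{and}\qquad\psi(0.175)\ge0 .$$

**Case $x\le0.3$.** By the AM–GM inequality,
$$\psi(E)\ge2\sqrt{0.9\,t(x)(x-E)}-0.8x-t(x)+0.9E.$$
The right side is concave in $x$ wherever $t$ is affine, so the following lower bounds on it suffice.

| | $x=0.175$ | $x=0.25$ | $x=0.3$ |
|---|---|---|---|
| $E=0$ | $-0.070$ | $-0.099$ | $-0.090$ |
| $E=0.175$ | $0.007$ | $0.006$ | $0.003$ |

**Case $x\ge0.3$.** Here, $E'\le(1-x)/3\le7/30$, and
$$\psi(E)=\frac{x(x-E)}{10(x-E')}-0.9(E'-E).$$
With $\Delta=E'-E$, the AM–GM inequality gives $x(x-E)/(x-E')\ge(\sqrt{E'}+\sqrt\Delta)^2$. For $E=0.175$, we have $E'\ge4\Delta$, so $\psi(0.175)\ge0$. For $E=0$, we get $\psi(0)\ge-E'/2$, which suffices if $E'\le0.2$.

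If $E'\ge0.2$, then $x\le1-3E'\le2E'$, and $x^2/(x-E')$ is decreasing in this range. We may thus set $x=1-3E'$. The inequality $\psi(0)\ge-0.1037$ becomes $4.5E'^2-1.9148E'+0.2037\ge0$. It holds because $1.9148^2<3.6665<18\cdot0.2037$. ∎

### 7.5 Bins with Two Cheap Main Items

**Lemma 25.** If $k=2$ and both main items have price below $1/2$, then $\Phi\le\lambda$.

**Proof.** By Lemma 14(i), $a_1,a_2<1/2$, so there are minor items. As $s_1<0.51$ and $s_1+\frac98s_2\ge1$, we have $s_2>0.43$. Three copies of either main item therefore cover a bin, so $x_1,x_2\ge1/3$. Call a main item *risky* if it is early and upper.

We use plans with two copies of the same main item $i$. By (R1), $2a_i>1-2(1-a_1-a_2)$, and $1-a_1-a_2$ is at most the total size of the minor items. Thus, two good copies of $i$, or any two copies if $i$ is late, can be completed to a covering word as follows.

- If the only minor item is a supply, insist on it. By Lemmas 13 and 14(iv), this suffices. The payment is $b'=b$.
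- Otherwise, buy each ordinary minor item three times. By the size bounds in the proof of Lemma 22, this suffices. The payment is $b'=3Y$.

If $i$ is not risky, this gives $2x_i+b'\ge1$. If $i$ is risky, we buy it twice, and if either copy is not good, we buy a third copy and stop. With $x=x_i$ and $p=p_i$, this gives $2x+(1-p^2)x+p^2b'\ge1$.

We claim that the credit $c_i$ of a risky item then satisfies
$$2c_i+E\cdot\min\left\{0.38,\ \frac{0.055}{x-E}\right\}\ge\rho,\qquad\text{where }E=\min\{b',1-2x\}.\tag{11}$$
We have $2c_i=1.8x+0.2x/p$ and $p^2(x-E)\le3x-1$. If $x\ge0.4$, the claim is clear. If $x=1/3$, then $E=1/3$, and the left side is at least $2.38/3>\rho$. Otherwise, substitute $1/p\ge\sqrt{(x-E)/(3x-1)}$. By the AM–GM inequality,
$$\frac{0.055x}{x-E}+2\cdot\frac x{10}\sqrt{\frac{x-E}{3x-1}}+\frac34(3x-1)\ \ge\ 0.57x^{3/4}.$$
With the second term of the minimum, the left side of (11) is thus at least $0.695-0.45x+0.57x^{3/4}$. This function is concave, and exceeds $0.795$ at both $x=1/3$ and $x=0.4$. With the first term, the expression after the substitution is concave in $E\in[0,1-2x]$. The case $E=0$ was just handled, and $E=1-2x$ gives $2x+0.38(1-2x)>\rho$. This proves (11).

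**Case 1: the only minor item is a supply.** For a risky item, (11) and Lemma 22(ii) give $2c_i+c\ge\rho$. For any other main item, Lemma 19(ii) with $E=1-2x_i$ gives $1.8x_i+c\ge0.793$, and the item receives at least $0.9x_i$ apart from its bonus. Averaging over the two main items proves the lemma.

In the remaining cases, there is an ordinary minor item, and Lemma 22(iii) applies.

**Case 2: no main item is risky.** Then $D\le b\le2Y$, so $1-X=D-Y\le1/6$, and Lemma 21(iii) applies.

**Case 3: both main items are risky.** As $a_1\ge a_2$, two good copies of item 1 can also be completed by the plan of Lemma 22. Apply (11) with $b'=Y+Z$ to item 1 and with $b'=3Y$ to item 2. The credit of the bin is at least
$$\rho-0.19(4Y+Z)+0.9Y+0.11Z\ \ge\ \rho .$$

**Case 4: exactly one main item is risky.** Let its price be $x$, and let the other price be $x'$. Both are at most $2/3-D$. From $2x'+3Y\ge1$, we get $Y\ge2D/3-1/9$. Let
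$$\sigma=\min\left\{\frac12,\ \frac{2/3-D}{10(2/3-2D)}\right\}\ge0.11 .$$
By (8), the risky item receives at least $x+\sigma(D-Y-Z)$. As $Z\le Y$, we have $c+\sigma(D-Y-Z)\ge\sigma D+(1-2\sigma)Y$. Hence,
$$\Phi\le D+\frac{x'}{10}-\sigma D-(1-2\sigma)Y\le\frac8{45}+\frac{7D}{30}-\frac\sigma3\left(\frac23-D\right).$$
If $\sigma=1/2$, this is $1/15+0.4D\le0.2$. Otherwise, with $w=1/3-D>0$, it equals
$$\frac{11}{45}-\frac w4-\frac1{540w}\ \le\ \frac{11}{45}-\frac1{\sqrt{540}}\ <\ 0.202 .$$
This completes the proof. ∎

### 7.6 The Optimal Ratio

We can now combine the results.

**Theorem 26.** Let $\rho=(3-\sqrt2)/2$. For every $\varepsilon>0$, the following hold for online bin covering.

- (i) There is a deterministic $(\rho-\varepsilon)$-competitive algorithm with $O(\log n)$ bits of advice.
- (ii) Every $(\rho+\varepsilon)$-competitive algorithm reads $\Omega(n)$ bits of advice.

**Proof.** **Towards (i):** By Lemma 7 and the choice of $T$, there are $(1-O(\varepsilon))m$ reference bins. By Lemmas 20, 21, and 23–25, each receives credit at least $\rho$. Lemma 18 then gives $\mathrm{LP}\ge\rho(1-O(\varepsilon))m$. By Lemmas 6 and 10, the algorithm covers $(\rho-O(\varepsilon))m-O(\sqrt m)$ bins. The last term is at most $\varepsilon m$ plus a constant. Rescaling $\varepsilon$ gives the claim.

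**Towards (ii):** This is Theorem 5. ∎

## 8 Concluding Remarks and Future Work

We have shown that the supremum of the competitive ratios attainable for online bin covering is $(3-\sqrt2)/2$, both with $O(\log n)$ bits of advice and with $o(n)$ bits. The worst case is already reached by inputs that have near-optimal solutions with two items per bin. As in the binary search constructions of [6, 7], these inputs use sizes of very high precision.

We have not determined the best ratio with $O(\log\log n)$ bits, which now lies between $135/242$ and $(3-\sqrt2)/2$. Our algorithm uses exact positions in the input, and it is unclear how to avoid this when $n$ is much larger than $\mathrm{OPT}$. The constant in our advice bound also grows very quickly with $1/\varepsilon$, and a simpler algorithm with the same ratio would be of interest. Finally, it is natural to ask for the corresponding exact competitive ratio for bin packing.
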